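\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{\textbf{Static Self-Gravitating Sources of Zero Complexity in $f(R)$ Gravity: Obstruction and Existence}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abbas and Nazar (Eur. Phys. J. C 78, 510 (2018)) extended Herrera's complexity factor to metric $f(R)$ gravity. They kept the homogeneous isotropic sphere as the example of least complexity and gave a formal description of interior solutions. Here we treat complete stars, which have a regular centre, obey all the $f(R)$ junction conditions and possess an asymptotically flat vacuum exterior. We prove that in a class of theories containing $R+\alpha R^2$ for every $\alpha>0$, a homogeneous isotropic star obeying the dominant energy condition \emph{never} has zero complexity. We then prove that stars of zero complexity do exist whenever $f(0)=0$, $f'(0)=1$ and $f''(0)>0$. Every such star of General Relativity with positive mass, isotropic or not, has an exact $f(R)$ counterpart once its radius is large compared with the scalaron range. Weakly gravitating isotropic stars of zero complexity exist at every radius. The Einstein limit is singular: the counterpart of the Schwarzschild interior has a surface density tending to $\sqrt3/2$ times its central density, independently of $f$ and of the compactness. We also give conditions under which zero complexity forces spherical symmetry.
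\end{abstract}

\section{Introduction}

In General Relativity (GR), the simplest model of a compact object is the fluid sphere of uniform density and isotropic pressure. Herrera \cite{H} made this model the zero point of a measure of complexity. His measure is the scalar $Y_{TF}$ from the orthogonal splitting of the Riemann tensor, and the condition $Y_{TF}=0$ has become a common way of closing the equations of stellar structure.

Contreras and Stuchl\'{\i}k \cite{CS} integrated this condition to a relation between the two metric potentials. Das et al. \cite{Das} recently applied it in higher dimensions. Herrera et al. \cite{HDO} defined complexity factors for axially symmetric sources and asked what the sources with vanishing factors have in common.

Abbas and Nazar \cite{AN} took the concept to metric $f(R)$ gravity, and versions for non-minimal coupling \cite{AN2} and the Palatini theory \cite{Y} followed. In \cite{AN} the vanishing condition is read as in GR: it is met either by a homogeneous isotropic fluid or by a cancellation between inhomogeneity and anisotropy. The solutions given there contain $F=df/dR$ as if it were a known function of the radius. Since $R$ is itself determined by the metric, a differential equation remains unsolved, and no exterior is constructed.

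The exterior is a real difficulty in these theories. Deruelle et al. \cite{DSS} and Senovilla \cite{Sen} showed that $R$ and its normal derivative must be continuous at the surface. Ganguly et al. \cite{Gan} found that a Schwarzschild exterior then constrains the matter severely. Nazeer and Feroze \cite{NF} recently matched an analytic interior in $R+\alpha R^2$ gravity to a prescribed exterior, and were left with a shell and a double layer. Babichev and Langlois \cite{BL} and Upadhye and Hu \cite{UH} constructed stars with a given equation of state numerically. Arapo\u{g}lu et al. \cite{ACE} and \c{C}{\i}k{\i}nto\u{g}lu \cite{Cik} described a boundary layer at the stellar surface by formal matched expansions. To our knowledge, it has not been decided whether a complete $f(R)$ star can have zero complexity, or whether the homogeneous one does. We address both questions.

The paper is arranged as follows. Section 2 fixes the variables and the boundary conditions. Section 3 derives a local formula for $Y_{TF}$ and discusses the shape of the source. Section 4 contains the main results, Theorems \ref{nogo} and \ref{exist}, together with two examples. The last section summarizes the work.

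\section{The anisotropic source and its variables}

We use the signature $(-,+,+,+)$, put $\kappa=8\pi$, and define
\[
F=\frac{df}{dR},\qquad V=RF-f,\qquad U=2f-RF=RF-2V .
\]
Thus $dV=R\,dF$. The field equations of metric $f(R)$ gravity are
\begin{equation}\label{FE}
FG_{\alpha\beta}+\tfrac12Vg_{\alpha\beta}-\nabla_\alpha\nabla_\beta F+g_{\alpha\beta}\Box F=\kappa T_{\alpha\beta}.
\end{equation}
The fluid has energy density $\mu$, radial pressure $P_r$ and tangential pressure $P_\perp$. We write
\[
\Pi=P_r-P_\perp,\qquad \tau=\mu-P_r-2P_\perp .
\]

\subsection{The modified field equations}

Take the static metric
\begin{equation}\label{metric}
g=-N^2dt^2+q^{-2}dr^2+r^2d\Omega^2,\qquad N=e^{\nu/2}>0,\quad q=e^{-\lambda/2}>0 .
\end{equation}
A prime denotes $d/dr$. A dot denotes $d/ds=q\,d/dr$, where $s$ is the proper radius. With
\[
a=\frac{\dot N}{rN},\qquad w=\frac{1-q^2}{r^2},\qquad \Delta F=\ddot F+\frac{2q}{r}\dot F,
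\]
Eq. (\ref{FE}) gives
\begin{align}
\kappa\mu&=F\Big(w-\frac{2\dot q}{r}\Big)-\frac V2-\Delta F,\label{mu}\\
\kappa P_r&=F(2aq-w)+\frac V2+\Big(ra+\frac{2q}{r}\Big)\dot F,\label{Pr}\\
\kappa P_\perp&=F\Big(\frac{\ddot N}{N}+aq+\frac{\dot q}{r}\Big)+\frac V2+\ddot F+\Big(ra+\frac qr\Big)\dot F.\label{Pt}
\end{align}
The Ricci scalar, the trace of (\ref{FE}) and the conservation law are
\begin{align}
R&=2w-\frac{4\dot q}{r}-\frac{2\ddot N}{N}-4aq,\label{R}\\
3\Box F&=3(\Delta F+ra\dot F)=U-\kappa\tau,\label{tr}\\
\dot P_r&=-ra(\mu+P_r)-\frac{2q}{r}\Pi .\label{TOV}
\end{align}

\subsection{The centre, the surface and the exterior}

By a \emph{star} we mean a solution (\ref{metric}) on $0\le r<\infty$ which is vacuum outside a surface $\Sigma:\ r=r_\Sigma$, is smooth on each side up to $\Sigma$, and satisfies the following conditions.
\begin{itemize}
\item Near the centre $N$ and $q$ are smooth functions of $r^2$, and $q(0)=1$.
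\item The functions $N,a,q,R,\dot R$ are continuous at $\Sigma$. These are the conditions for a matching without shell or double layer \cite{DSS,Sen}. By (\ref{Pr}) they imply $P_r=0$ on $\Sigma$.
\item At infinity $N,q\to1$ and $R\to0$.
\end{itemize}
For a star of GR only $N,a,q$ are required to be continuous. The subscript $\Sigma$ denotes the interior limit at the surface, and $d$ denotes proper distance from $\Sigma$.

\section{The orthogonal splitting and the complexity factor}

Let $v^\alpha$ be the fluid velocity. For any static metric $-N^2dt^2+h$, the electric part $Y_{\alpha\beta}=R_{\alpha\gamma\beta\delta}v^\gamma v^\delta$ of the Riemann tensor is
\[
Y_{ij}=\frac{D_iD_jN}{N},
\]
where $D$ is the connection of $h$. Its trace is $Y_T$, and \emph{zero complexity} means that its trace-free part vanishes throughout the source \cite{H,HDO}.

\subsection{A local form of the complexity factor}

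For (\ref{metric}) the eigenvalues of $Y_{ij}$ are $\ddot N/N$, $aq$, $aq$. With Herrera's sign convention,
\begin{equation}\label{Y}
Y_{TF}=aq-\frac{\ddot N}{N}=-\frac rN\frac{d(Na)}{ds}.
\end{equation}
As observed in \cite{CS}, zero complexity therefore means
\begin{equation}\label{c}
\dot N=cr\quad(c\ \text{constant}),\qquad\text{equivalently}\qquad \dot a=-ra^2 .
\end{equation}
Subtracting (\ref{Pt}) from (\ref{Pr}) and using $G_{vv}=w-2\dot q/r=(r^3w)'/r^2$, we obtain
\[
Y_{TF}=\frac1F\Big(\kappa\Pi+\ddot F-\frac qr\dot F\Big)-\frac1{2r^3}\int_0^r\tilde r^3G_{vv}'\,d\tilde r .
\]
For $F=1$ this is Herrera's formula. It differs from the expression in \cite{AN}, which for $f=R-2\Lambda$ assigns the value $\Lambda/2$ to de Sitter space, where the trace-free part of $Y_{ij}$ is zero. We therefore work from the definition (\ref{Y}).

A second form is more useful. Combining (\ref{mu})--(\ref{R}) gives
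\begin{equation}\label{L}
\kappa(2\mu+P_r+2P_\perp)=\frac{FR+V}{2}+3F\Big(\frac{\ddot N}{N}+2aq\Big)+3ra\dot F .
\end{equation}
Since $FR+V=U+3V$ and $\ddot N/N=aq-Y_{TF}$, the condition $Y_{TF}=0$ is equivalent to
\begin{equation}\label{Z}
\kappa\mu=\frac{U+3V}{4}-\frac32\kappa P_r+\kappa\Pi+\frac92aqF+\frac32ra\dot F .
\end{equation}
This relation contains no integral and no second derivative of $F$.

\subsection{The shape of the source}

Spherical symmetry of the source need not be assumed. We use a classical result of Brinkmann and Tashiro \cite{Br,Ta,Ku}. If $D_iD_jN=\psi h_{ij}$ and $o$ is an isolated critical point of $N$, then in geodesic polar coordinates near $o$
\begin{equation}\label{polar}
h=ds^2+r(s)^2d\Omega^2,\qquad N=N(s),\qquad \dot N=cr .
\end{equation}

\begin{theorem}\label{shape}
Let a static source of zero complexity occupy a compact connected region $\mathcal B$ with smooth non-empty boundary, with $N>0$ and $h$ smooth up to the boundary. Suppose that $Y_T>0$, that the spatial stress is positive definite in the interior, and that the normal stress vanishes on the boundary. Suppose also that $N$ has an interior critical point $o$. Then $\mathcal B$ is a geodesic ball about $o$, and its metric has the form (\ref{metric}).
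\end{theorem}

\begin{proof}
We have $D_iD_jN=\psi h_{ij}$ with $\psi>0$. So $o$ is a non-degenerate minimum and (\ref{polar}) holds near it.

Wherever $DN\ne0$, the identity $D|DN|^2=2\psi\,DN$ shows that $|DN|$ is constant on connected level surfaces of $N$ and that the gradient lines are geodesics. The level surfaces have second fundamental form $\ddot N/\dot N$ times their metric. Hence (\ref{polar}) propagates outwards. Since $\ddot N=\psi>0$, no further critical point is met, and $q=\dot r=\psi/c>0$. Thus (\ref{polar}) holds up to $s_1=\operatorname{dist}(o,\partial\mathcal B)$, and by (\ref{FE}) the stress is spherically symmetric for $s\le s_1$.

The sphere $s=s_1$ is tangent to $\partial\mathcal B$ at some point, so $P_r(s_1)=0$. Positivity of the interior stress then puts the whole sphere in $\partial\mathcal B$. The ball $s<s_1$ is therefore open and closed in the interior of $\mathcal B$, and so equals it.
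\end{proof}

For an isotropic fluid with $\mu\ge0$ and $P>0$ the critical point exists automatically: it is the maximum of $P$, because $DP=-(\mu+P)DN/N$. The non-spherical anisotropic example of \cite{HDO} does not meet our hypotheses, since its lapse vanishes on the axis.

\section{Matter distributions with vanishing complexity factor}

\subsection{The homogeneous isotropic star is excluded}

In this subsection $f$ is smooth on an interval containing $0$ and the values of $R$, and on that interval
\begin{equation}\label{viable}
f(0)=0,\qquad F>0,\qquad \frac{d^2f}{dR^2}>0,\qquad RU>0\ \text{ for }R\ne0 .
\end{equation}
The last condition follows from the others if $dU/dR>0$, that is, if the scalaron is not tachyonic. For the Starobinsky model $f=R+\alpha R^2$ with $\alpha>0$ \cite{St} we have $U=R$, so (\ref{viable}) only requires $F>0$.

\begin{theorem}\label{nogo}
Assume (\ref{viable}). Consider an isotropic star of zero complexity, with $\mu\ge0$ and $P>0$ for $r<r_\Sigma$.
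\begin{enumerate}
\item[(a)] If $R_\Sigma\ge0$, which is always the case when $\mu\ge3P$ throughout, then
\begin{equation}\label{grad}
\kappa\mu'_\Sigma\le-\tfrac94\,(ra^2F)_\Sigma<0 .
\end{equation}
\item[(b)] If $P\le\mu$ throughout, then $\mu$ is not constant.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $P$ falls to zero at $\Sigma$, Eqs. (\ref{TOV}) and (\ref{c}) give $c>0$. Hence $a>0$ in the star.

\emph{The exterior.} In vacuum the trace equation is $3D^i(ND_iF)=NU$. By (\ref{viable}), $R$ has neither a positive maximum nor a negative minimum at an exterior point. (This type of argument is familiar from no-hair theorems \cite{Wh}.) Also $R\to0$ at infinity and $R$ is constant on $\Sigma$. If $R_\Sigma\ge0$, it follows that $R\le R_\Sigma$ outside. If $R_\Sigma<0$, then $R\ge R_\Sigma$ outside and Hopf's boundary lemma \cite{GT} applies to $F$. Therefore
\begin{equation}\label{signs}
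R_\Sigma\ge0\ \Rightarrow\ \dot R_\Sigma\le0,\qquad\qquad R_\Sigma<0\ \Rightarrow\ \dot R_\Sigma>0 .
\end{equation}

\emph{The case $R_\Sigma\ge0$.} Put $B=aq-\dot q/r$. From (\ref{mu}), (\ref{Pr}) and (\ref{c}),
\[
\kappa(\mu+P)=2FB-\ddot F+ra\dot F,\qquad \frac{d(aq)}{ds}=-raB,\qquad
\frac{d(ra)}{ds}=aq-r^2a^2 .
\]
Now differentiate (\ref{Z}), using these relations, Eq. (\ref{TOV}) and $d(U+3V)=F\,dR+2R\,dF$. The terms in $\ddot F$ cancel and leave
\begin{equation}\label{mudot}
\kappa\dot\mu=\frac14F\dot R+\Big(\frac R2+6aq\Big)\dot F-\frac32raFB .
\end{equation}
Eq. (\ref{R}) gives $4B=R-2w+10aq$. On $\Sigma$ we eliminate $w$ by setting $P=0$ in (\ref{Pr}), and find
\[
4FB=f+6aqF-2\Big(ra+\frac{2q}{r}\Big)\dot F .
\]
Here $f\ge0$, and $\dot R,\dot F\le0$ by (\ref{signs}). So $B\ge\frac32aq$ on $\Sigma$, and the first two terms of (\ref{mudot}) are non-positive there. This proves (\ref{grad}).

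\emph{The case $R_\Sigma<0$.} Let $r_1$ be the largest radius below $r_\Sigma$ at which $\dot R=0$, possibly $r_1=0$. By (\ref{signs}), $R$ increases on $(r_1,r_\Sigma]$, so $R$ and $U$ are negative there. Multiply (\ref{tr}) by $Nr^2$ and integrate, using $ds=dN/(cr)$:
\begin{equation}\label{int}
0<3(Nr^2\dot F)_\Sigma<\frac\kappa c\int_{N_1}^{N_\Sigma}rN(3P-\mu)\,dN .
\end{equation}
This is impossible if $\mu\ge3P$, which completes (a).

For (b), suppose that $\mu$ is constant. By (a) we must have $R_\Sigma<0$. Eq. (\ref{TOV}) gives $N(\mu+P)=\mu N_\Sigma$. Hence $N(3P-\mu)=\mu(3N_\Sigma-4N)$, and $P\le\mu$ gives $N_1\ge N_\Sigma/2$. If $N_1\ge\frac34N_\Sigma$, the integrand in (\ref{int}) is non-positive. Otherwise let $r_*$ be the radius at which $N=\frac34N_\Sigma$. Since $r$ increases with $N$,
\[
\int_{N_1}^{N_\Sigma}r(3N_\Sigma-4N)\,dN\le r_*\int_{N_1}^{N_\Sigma}(3N_\Sigma-4N)\,dN=r_*(N_\Sigma-N_1)(N_\Sigma-2N_1)\le0 .
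\]
In both cases (\ref{int}) is contradicted.
\end{proof}

The proof does not use the symmetry of the exterior. Together with Theorem \ref{shape}, it shows that an isolated homogeneous isotropic body with $Y_T>0$ and $0<P\le\mu$ has non-zero complexity whatever its shape.

\subsection{Existence of complete solutions}

From now on we assume only that $f$ is smooth near $0$ and that
\[
f(R)=R+\frac{\ell^2}{6}R^2+O(R^3),\qquad \ell>0 .
\]
The length $\ell$ is the scalaron range. In the Starobinsky model $\ell^2=6\alpha$. Formulae are written in units $r_\Sigma=1$, so that $\ell$ stands for $\ell/r_\Sigma$.

\begin{theorem}\label{exist}
(a) Take any zero-complexity star of GR with positive mass, denote its variables by bars, and rescale it to radius $r_\Sigma$. If $\ell/r_\Sigma$ is small enough, the $f(R)$ theory has a zero-complexity star with the same radius, the same anisotropy $\Pi(r)$ and the same value of $a_\Sigma$. Its mass and its functions $N,q,P_r,P_\perp$ differ from the barred ones by $O(\ell)$. Uniformly in the interior,
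\begin{equation}\label{layer}
\mu=\bar\mu-\Big(1-\frac{\sqrt3}{2}\Big)\bar\tau_\Sigma\,e^{-\sqrt3\,d/2\ell}+O(\ell),
\end{equation}
and in the exterior $R=(2\sqrt3-3)\,\kappa\bar\tau_\Sigma\,e^{-d/\ell}+O(\ell)$.

(b) For every radius $r_\Sigma$ and all sufficiently small $a_\Sigma>0$, the $f(R)$ theory has an isotropic zero-complexity star with $\mu>0$ and $P>0$ inside. With $k_0=\sqrt3/(2\ell)$, uniformly as $a_\Sigma\to0$,
\begin{equation}\label{weak}
\frac{\kappa\mu}{6a_\Sigma}\longrightarrow 1-\frac{1+\ell}{4\sinh k_0+2\sqrt3\cosh k_0}\,\frac{\sinh k_0r}{r}.
\end{equation}
\end{theorem}

The proof occupies the rest of this subsection. As is customary \cite{OH,JPS}, we treat $F$ as an independent unknown. We check in Step 4 that it is indeed $df/dR$ evaluated on the curvature of the metric.

\subsubsection*{Step 1. The reduced equations}

Write $F=1+\ell^2\rho/3$. Near $F=1$ the relation $F=df/dR$ can be inverted. This defines smooth functions $R_F$, $U$, $V$ of $F$, with
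\[
R_F=\rho+O(\ell^2\rho^2),\qquad U=\gamma\rho,\qquad \gamma=1+O(\ell^2\rho),\qquad V=O(\ell^2\rho^2).
\]
The implied constants are dimensionless and do not depend on $r_\Sigma$.

Inside the star we define $\mu$ by (\ref{Z}) and put
\[
Q=\kappa P_r+ra\dot F,\qquad S=6aqF-6Q+4\kappa\Pi+V .
\]
Substituting (\ref{Z}) in (\ref{tr}) gives $4\Delta F+12ra\dot F=U-S$. Eliminating $U$ from (\ref{Z}) with this equation gives
\[
\kappa(\mu+P_r)=\Delta F+6aqF-2Q+2\kappa\Pi+V+5ra\dot F .
\]
When this is inserted in (\ref{TOV}), the term in $\ddot F$ is absorbed in $\dot Q$. Eqs. (\ref{c}), (\ref{TOV}) and (\ref{tr}) are thus equivalent to
\begin{align}
&a'=-\frac{ra^2}{q},\qquad a(1)=a_\Sigma,\label{I1}\\
&Q'=-\frac{ra}{q}\big(6aqF-2Q+2\kappa\Pi+V+6ra\dot F\big)-a\dot F-\frac{2\kappa\Pi}{r},\qquad Q(1)=a_\Sigma\dot F(1),\label{I2}\\
&\frac{4\ell^2}{3}\Big[\ddot\rho+\Big(\frac{2q}{r}+3ra\Big)\dot\rho\Big]=\gamma\rho-S .\label{I3}
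\end{align}
The initial value in (\ref{I2}) says that $P_r(1)=0$. The prescribed $\Pi$ is a smooth function of $r^2$ vanishing at the centre; in case (b) it is zero.

Outside we put $\sigma=r^3aF+\frac12r^2\dot F$. The vacuum forms of (\ref{L}) and (\ref{tr}) are equivalent to
\begin{align}
&\sigma'=-\frac1q\Big(ra\sigma+\frac{r^2V}{2}\Big),\qquad \sigma(1)=a_\Sigma F(1)+\tfrac12\dot F(1),\label{E1}\\
&\ell^2\Big[\ddot\rho+\Big(\frac{2q}{r}+ra\Big)\dot\rho\Big]=\gamma\rho .\label{E2}
\end{align}
In both regions $q$ is fixed algebraically by (\ref{Pr}), which reads
\begin{equation}\label{C}
Fq^2+2(r^2aF+r\dot F)\,q=F+r^2\Big(\kappa P_r-\frac V2-ra\dot F\Big).
\end{equation}

In case (a) the \emph{reference solution} is the GR star. It satisfies (\ref{I1}), (\ref{I2}), (\ref{E1}) and (\ref{C}) with $F=1$, $V=0$. It has $\bar a>0$ and, by (\ref{Z}), $\bar S=\kappa\bar\tau$. In case (b) the reference solution is flat space.

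\subsubsection*{Step 2. The metric for a given scalar field}

Let $\omega(r)=1$ for $r\le1$ and $\omega(r)=e^{-(r-1)/4\ell}$ for $r\ge1$. Let $\mathcal K$ be the set of pairs $(\rho,J)$ of continuous functions on $[0,\infty)$ such that
\[
|\rho|+\ell|J|\le K\omega .
\]
We take $K=6\sup|\bar S|+1$ in case (a) and $K=40a_\Sigma$ in case (b). The set $\mathcal K$ is closed and convex in the supremum norm. The small parameter is $\varepsilon=\ell$ in case (a). In case (b) it is $\varepsilon=a_\Sigma$, with $\ell$ fixed.

Given $(\rho,J)\in\mathcal K$, put $F=1+\ell^2\rho/3$ and use $\ell^2J/3$ in place of $\dot F$. In both cases, uniformly on $\mathcal K$,
\[
\sup_r\,(1+r)^4\big(|F-1|+|\dot F|+|V|\big)=O(\varepsilon).
\]
On the reference solution, the $q$-derivative of the left side of (\ref{C}) is $2(q+r^2a)>0$. So (\ref{C}) defines $q$ smoothly nearby, and (\ref{I1})--(\ref{I2}) form a regular initial value problem on $0\le r\le1$. In the variable $x=1/r$, Eq. (\ref{E1}) becomes
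\[
\frac{d\sigma}{dx}=\frac{r^3a\sigma+r^4V/2}{q},\qquad r^3a=\frac{\sigma-r^2\dot F/2}{F}.
\]
Its right side is a smooth function of $(x,\sigma,F,r^2\dot F,r^4V)$ for $0\le x\le1$.

By Gronwall's inequality both problems are solvable on their whole intervals when $\varepsilon$ is small. The solutions depend continuously on $(\rho,J)$, and $a,Q,\sigma,q$ lie within $O(\varepsilon)$ of the reference solution. We define $N$ by $(\ln N)'=ra/q$ and $N(\infty)=1$. For small $\varepsilon$ we have $q\le2$ outside, and everywhere
\begin{equation}\label{pos}
q>0,\qquad 2q+r^2a>0,\qquad q+r^2a+r\dot F/F>0 .
\end{equation}
Inside, $a>0$ by (\ref{I1}). In case (a) we have $S=\bar S+O(\ell)$. In case (b), Eqs. (\ref{I1}) and (\ref{I2}) give $a=a_\Sigma+O(a_\Sigma^2)$ and $Q=O(a_\Sigma^2)$ inside, so that $S=6a_\Sigma+O(a_\Sigma^2)$.

\subsubsection*{Step 3. The scalar field for a given metric}

With their coefficients frozen, (\ref{I3}) and (\ref{E2}) form one linear equation
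\begin{equation}\label{lin}
\ddot u+H\dot u=k^2(u-b).
\end{equation}
Inside, $H=2q/r+3ra$, $k^2=3\gamma/4\ell^2$ and $b=S/\gamma$. Outside, $H=2q/r+ra$, $k^2=\gamma/\ell^2$ and $b=0$. For small $\varepsilon$ we have $H>0$ and $k\ge1/(2\ell)$ everywhere, and $k\le1/\ell$ inside. Write $\|b\|=\sup|b|$.

\begin{lemma}\label{lem}
Eq. (\ref{lin}) has exactly one bounded $C^1$ solution with $\dot u(0)=0$, and $|u|+\ell|\dot u|\le6\|b\|\,\omega$. Moreover, for any bounded piecewise continuous source $b$, a $C^1$ solution with $\dot u(0)=0$ and $u(\infty)=0$ obeys $|u|\le\|b\|$.
\end{lemma}

\begin{proof}
Write (\ref{lin}) as $d(W\dot u)/ds=Wk^2(u-b)$. Here $W$ is continuous and increasing, proportional to $r^2N^3$ inside and to $r^2N$ outside. At a maximum with $u>\|b\|$ we would have $\dot u=0$ and $W\dot u$ increasing to the right, which is impossible. Minima are treated in the same way. This proves the last assertion.

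Inside, the Volterra form of the equation shows that the regular solutions are $u_p+tu_h$ with $t$ real. The homogeneous solution has $u_h>0$ and $\dot u_h>0$ on $\Sigma$. Outside, a non-trivial solution with $u\dot u\ge0$ at some point is unbounded. The bounded exterior solutions are therefore the multiples of one positive decreasing solution. That solution is the limit as $n\to\infty$ of those with $u(1)=1$, $u(n)=0$. Its logarithmic derivative on $\Sigma$ is negative while that of $u_h$ is positive, so exactly one $t$ gives a $C^1$ match.

Outside, $|u|$ is non-increasing and $d^2|u|/ds^2\ge|u|/4\ell^2$. Hence $|u|\le|u_\Sigma|e^{-d/2\ell}$, and so $|u|\le\|b\|$ everywhere.

Inside, $d(\dot u^2)/ds\le4\|b\|\,|\dot u|/\ell^2$. Integrate from the nearest preceding zero of $\dot u$. On that interval $u$ is monotone and changes by at most $2\|b\|$, so $\ell|\dot u|\le\sqrt8\,\|b\|<3\|b\|$ (or $u=0$ if $b=0$).

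Outside, convexity of $|u|$ gives $|\dot u|\le|\dot u_\Sigma|$, and also $\ell|\dot u(d)|\le|u(d-\ell)|$ for $d\ge\ell$. Thus $\ell|\dot u|\le3\sqrt e\,\|b\|e^{-d/2\ell}$. The estimate follows because $d\ge(r-1)/2$ and $1+3\sqrt e<6$.
\end{proof}

By Step 2, $6\|b\|\le K$ for small $\varepsilon$. So $(\rho,J)\mapsto(u,\dot u)$ maps $\mathcal K$ into itself.

Since $W$ increases, $|\dot u|\le2\|b\|s/\ell^2$ inside. Hence $H\dot u$ and $\ddot u$ are uniformly bounded for fixed $\ell$. The image of the map is then equicontinuous and has a common decaying bound, so it is relatively compact. The map is also continuous: along a convergent sequence of inputs, every limit point of the outputs solves the limiting linear problem, whose solution is unique.

Schauder's theorem \cite{GT} now gives a fixed point. There $J=\dot\rho$, and all of (\ref{I1})--(\ref{C}) hold.

\subsubsection*{Step 4. The fixed point is a star}

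For $r>0$ the reduced equations form a smooth first-order system, so the solution is smooth on each side of $\Sigma$. Near the centre put $y=r^2$ and $p=\dot F/r$. Eq. (\ref{I3}) reads $(r^3p)'=r^2\Phi$, where
\[
\Phi=\frac1q\Big(\frac{U-S}{4}-3a\,yp\Big).
\]
Both $q$ and $\Phi$ are smooth functions of $(y,F,yp,a,Q)$. We have
\[
p(y)=\int_0^1t^2\,\Phi(t^2y)\,dt,\qquad \frac{d(yp)}{dy}=\frac{\Phi-p}{2},
\]
and the $y$-derivatives of $F,a,Q$ are smooth functions of $(y,F,p,a,Q)$. If $F,p,a,Q$ are $C^n$ in $y$, then $F,yp,a,Q$ are $C^{n+1}$, and hence so are $\Phi$ and $p$. All four functions are continuous to begin with, so the centre is smooth. Eq. (\ref{C}) gives $q(0)=1$.

Let $E_{\alpha\beta}$ be the left side of (\ref{FE}) minus the right side. Let $E$ be its trace and $R$ the actual curvature of the metric. In the static orthonormal frame $E_{\alpha\beta}$ is diagonal with $E_{22}=E_{33}$, and (\ref{C}) says that $E_{11}=0$. We have imposed (\ref{tr}) and (\ref{L}) with $R_F$ in place of $R$. Therefore
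\[
E=-E_{00}+2E_{22}=F(R_F-R),\qquad 2E_{00}+2E_{22}=\tfrac12F(R-R_F).
\]
It follows that $E_{00}=-2E_{22}$ and $E=4E_{22}$. The Bianchi identity and (\ref{TOV}) give $\nabla^\alpha E_{\alpha\beta}=\frac12(R_F-R)\nabla_\beta F$, whose radial component is now
\[
\Big(ra+\frac qr+\frac{\dot F}{F}\Big)E_{22}=0 .
\]
By (\ref{pos}), $E_{22}=0$. Hence $R=R_F$ and all the field equations hold.

The functions $N,a,F,\dot F$ are continuous at $\Sigma$ by construction, and so is $q$ because $P_r(1)=0$. Hence $R$ and $\dot R$ are continuous too. At infinity $R$ decays exponentially, while $N$ and $q$ are both $1-M/r+O(r^{-2})$ with $M=\sigma(\infty)$. Finally, (\ref{I1}) says that $Y_{TF}=0$ in the source.

\subsubsection*{Step 5. The density profiles}

In case (a), with $k_0=\sqrt3/(2\ell)$, define
\[
\rho_0=\bar S(r)-A_-\frac{\cosh k_0s}{\cosh k_0s_\Sigma}\quad(r\le1),\qquad \rho_0=A_+e^{-d/\ell}\quad(r\ge1).
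\]
We choose $A_\pm$ to make $\rho_0$ a $C^1$ function. This requires $A_-+A_+=\bar S_\Sigma$ and $A_+=\frac{\sqrt3}{2}A_-+O(\ell)$. Hence
\[
A_-=(4-2\sqrt3)\bar S_\Sigma+O(\ell),\qquad A_+=(2\sqrt3-3)\bar S_\Sigma+O(\ell).
\]
We now insert $\rho_0$ in (\ref{I3}) and (\ref{E2}) and estimate the error.
\begin{itemize}
\item The function $\bar S$ is smooth in $r^2$, and $r\dot q$ is bounded uniformly in $\ell$ by (\ref{R}). So the derivatives of $\bar S$ contribute $O(\ell^2)$.
\item We have $H=O(1/s)$, and $s^{-1}\sinh k_0s$ is increasing. So the first derivatives of the two exponential terms contribute $O(\ell)$.
\item We have $\gamma=1+O(\ell^2)$ and $S=\bar S+O(\ell)$.
\end{itemize}
Thus $\rho-\rho_0$ solves (\ref{lin}) with a source that is $O(\ell)$. The last part of Lemma \ref{lem} gives $\rho=\rho_0+O(\ell)$. Subtracting from (\ref{Z}) its GR version gives $\kappa(\mu-\bar\mu)=\frac14(\rho-\bar S)+O(\ell)$. Since $\bar S=\kappa\bar\tau$, this proves (a).

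In case (b), the compactness and uniqueness used in Step 3 show that $\rho/(6a_\Sigma)$ converges uniformly to the bounded $C^1$ solution of the flat problem
\[
\tfrac43\ell^2\Delta\hat\rho=\hat\rho-1\quad(r<1),\qquad \ell^2\Delta\hat\rho=\hat\rho\quad(r>1).
\]
Outside, $\hat\rho\propto e^{-r/\ell}/r$. Matching at $r=1$ gives, inside,
\[
\hat\rho=1-\frac{1+\ell}{\sinh k_0+\frac{\sqrt3}{2}\cosh k_0}\,\frac{\sinh k_0r}{r}.
\]
By (\ref{Z}), $\kappa\mu/(6a_\Sigma)\to(\hat\rho+3)/4$, which is (\ref{weak}). This limit is at least $3/4$, because $\ell\sinh k_0\le\frac{\sqrt3}{2}\cosh k_0$. So $\mu>0$ for small $a_\Sigma$. Then $d(NP)/ds=-\mu\dot N<0$ and $P_\Sigma=0$ give $P>0$ inside. This completes the proof of Theorem \ref{exist}.\qed

\subsection{Two examples}

\emph{The Schwarzschild interior.} Take any compactness $0<2\bar M/r_\Sigma<8/9$. Here $\Pi=0$ and $\bar\tau_\Sigma=\bar\mu$. For small $\ell/r_\Sigma$, Theorem \ref{exist}(a) gives an isotropic zero-complexity star. Its density is positive by (\ref{layer}), and so its pressure is positive as above. Moreover,
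\begin{equation}\label{ratio}
\frac{\mu_\Sigma}{\mu(0)}=\frac{\sqrt3}{2}+O(\ell/r_\Sigma).
\end{equation}
As $\ell\to0$ the layer in which the density falls becomes thinner, but the size of the fall stays finite. The exterior has $R_\Sigma\ne0$ and is therefore not Schwarzschild.

\emph{The Gokhroo--Mehra profile.} This is the example \cite{GM} considered in \cite{H,AN}. In GR, zero complexity gives
\[
\bar\mu=\mu_0\Big(1-\frac{\beta r^2}{r_\Sigma^2}\Big),\qquad \Pi=-\frac{\mu_0\beta r^2}{5r_\Sigma^2},\qquad 0<\beta<1 .
\]
The lapse follows from (\ref{c}) with $c=\bar M/r_\Sigma^3$ and $N_\Sigma=q_\Sigma$. This defines a star whenever $q$ and $N$ stay positive, which holds for small $\mu_0r_\Sigma^2$. Here $\bar\tau_\Sigma=\mu_0(1-7\beta/5)$. The $f(R)$ star with the same anisotropy therefore exists for small $\ell/r_\Sigma$, and
\[
\frac{\mu_\Sigma}{\mu_0}=1-\beta-\Big(1-\frac{\sqrt3}{2}\Big)\Big(1-\frac{7\beta}{5}\Big)+O(\ell/r_\Sigma).
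\]

\section{Conclusions}

We have studied the vanishing of the complexity factor in metric $f(R)$ gravity with the centre, the surface and the exterior all taken into account. The findings are as follows.
\begin{itemize}
\item Zero complexity is equivalent to the local relation (\ref{Z}). Under the hypotheses of Theorem \ref{shape} it forces the source to be a round ball.
\item In every theory satisfying (\ref{viable}), a homogeneous isotropic star with $0<P\le\mu$ has non-zero complexity. No smallness assumption is involved. The configuration which fixes the zero of $Y_{TF}$ in GR thus loses that role, contrary to the interpretation in \cite{AN}.
\item Zero-complexity stars satisfying the full field equations and all junction conditions exist. They include a counterpart of every positive-mass zero-complexity star of GR, at any compactness that GR allows, provided $\ell/r_\Sigma$ is small enough.
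\item For $f=R$ the equations reduce to Herrera's, but the limit $\ell\to0$ of the solutions is not uniform. The density keeps the surface layer (\ref{layer}), whose limiting amplitude does not depend on $f$.
\end{itemize}
The solutions of Theorem \ref{exist} are exact but are not given in closed form, and we have not proved that they are unique or stable. Existence remains open when the field is strong and $\ell$ is comparable to the radius. We also do not know whether the condition $P\le\mu$ can be dropped from Theorem \ref{nogo}(b). These questions, and the extension to other theories with a massive scalar, are left for future work.

\end{document}
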